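# A universal neuron from four-wave mixing of a fixed number of matter waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single four-wave mixing neuron in a homogeneous Bose-Einstein condensate is shown to be a universal approximator. Two strong pump waves are seeded with $d+5$ weak waves, of which $d$ are proportional to the real inputs $x_1,\dots,x_d$. After one free evolution, the amplitude of one initially empty momentum state approximates any prescribed continuous complex function with $|f|\le 1/\sqrt2$, uniformly on a compact domain. The number $d+7$ of prepared waves depends neither on the function nor on the accuracy. The result is proved for the full Gross-Pitaevskii equation, and the activation function is obtained in closed form. As an application, eight waves suffice for every Boolean function of any number of bits.

## I. Introduction

Physical neural networks compute with the natural dynamics of a device [1]. A basic question for each platform is which functions it can represent, and with how many components.

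In a Bose-Einstein condensate (BEC), collisions cause four-wave mixing (FWM) of matter waves [2]. Hansmann and Walser [3] turned this process into a complex-valued neuron with three input waves and one output wave. They determined its activation function numerically and trained it on the XOR problem. To go further, they proposed deep networks, which would require parallel neurons and pulse sequences between layers. The isolated quartet is solvable in elliptic functions [4–6], but this does not tell what a condensate can compute.

Several universality results are available for waves. Marcucci, Pierangeli and Conti [7] use the nonlinear Schrödinger equation as a reservoir with a trained linear readout, and interpolate data with as many readout channels as training points. Approximation theorems for linear optics rely on a nonlinear encoding of the data [8,9]. In these schemes, the number of channels or components grows with the task. Universal formulas and networks of fixed size are known in mathematics [10–13], but they are assembled from operations chosen for that purpose.

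Here we prove that the free dynamics of a condensate is such a fixed-size universal approximator. We keep the quartet of Ref. [3] and replace its third input wave by a few weak sidebands. Mixing among the sidebands generates a small signal, which is a polynomial in the inputs. The quartet then amplifies this signal to a macroscopic level. Our main result, Theorem 1, states that $d+7$ plane waves suffice for every continuous function of $d$ variables within the range of the quartet. The data enter linearly. No pulses act during the evolution, and the output needs no weighting or rescaling. To our knowledge, this is the first universality theorem for the cubic Schrödinger dynamics with a fixed number of waves.

Three ingredients come from earlier work. The separatrix of the quartet is the "slider" solution of Colliander *et al.* [14]. The removal of nonresonant terms follows the Wiener algebra method of Carles, Dumas and Sparber [15]. The idea of sampling a rapidly winding phase with a comb is due to Boshernitzan [10].

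Section II introduces the model. Section III solves the amplification of a weak seed, and Sec. IV controls all other momentum states. In Sec. V, we construct the neuron, prove universality and discuss learning. The appendix contains the phase-matching estimates.

## II. Four-wave mixing with a modulated seed

Consider atoms of mass $m_a$ with coupling constant $g>0$ and mean density $\rho$. We measure time in units of $\hbar/g\rho$, length in units of $\hbar/\sqrt{2m_ag\rho}$, and the order parameter in units of $\sqrt\rho$. The Gross-Pitaevskii (GP) equation becomes

$$
i\partial_\tau\psi=-\nabla^2\psi+|\psi|^2\psi,\qquad \psi=\sum_{\mathbf k}\alpha_{\mathbf k}(\tau)e^{i\mathbf k\cdot\mathbf r}. \tag{1}
$$

The box is a periodic cube of side $2\pi/\kappa$, so $\mathbf k\in\kappa\mathbb Z^3$. We use the square geometry

$$
\mathbf k_{1}=-\mathbf k_2=K\mathbf e_1,\qquad \mathbf k_{3}=-\mathbf k_4=K\mathbf e_2,
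$$

where $L=K/\kappa$ is a positive integer, and write $\alpha_j=\alpha_{\mathbf k_j}$. The initial state is

$$
\psi(0)=A_0\left(e^{i\mathbf k_1\cdot\mathbf r}+e^{i\mathbf k_2\cdot\mathbf r}\right)+\delta B(z)\,e^{i\mathbf k_3\cdot\mathbf r},\qquad z=\kappa\,\mathbf e_2\cdot\mathbf r . \tag{2}
$$

Here $\delta>0$ is small and $B$ is a trigonometric polynomial. Each term $e^{imz}$ of $B$ is a plane wave at $\mathbf k_3+m\kappa\mathbf e_2$. Brackets $\langle\cdot\rangle$ denote the average over $z\in[0,2\pi]$.

We allow two choices of the pump amplitude. For $A_0=1/\sqrt2$, the state is exactly affine in $B$. For $A_0^2=(1-\delta^2\langle|B|^2\rangle)/2$, it is exactly normalized. All results hold for both, because we only use $A_0=1/\sqrt2+O(\delta^2)$.

We call a set $\mathcal B$ of envelopes a *family of order* $n\ge1$ if their degrees and coefficients are uniformly bounded and

$$
\langle|B|^{2l}B\rangle=0\qquad(l=0,\dots,n-1). \tag{3}
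$$

The next moment is the *signal*

$$
P[B]=\langle|B|^{2n}B\rangle . \tag{4}
$$

For small $\kappa$, dispersion among the sidebands is negligible. For large $\kappa K$, only the central component $m=0$ is phase matched to the pumps. This suggests the following equations for the common pump amplitude $A$, the output amplitude $c$ and the envelope $E(z,\tau)$:

$$
\begin{aligned}
i\dot A&=(\tfrac12-|A|^2)A+2A^*c\,\langle E\rangle,\\
i\dot c&=(\tfrac12-|c|^2)c+2A^2\langle E\rangle^*,\\
i\dot E&=\tfrac12E+G(E)+2A^2c^*,
\end{aligned}\qquad G(E)=\left(|E|^2-2\langle|E|^2\rangle\right)E . \tag{5}
$$

The initial values are $(A,c,E)=(A_0,0,\delta B)$. The terms with $\tfrac12$ fix a convenient rotating frame. Section IV proves that Eq. (5) approximates Eq. (1).

Equation (5) conserves

$$
|A|^2+|c|^2=A_0^2,\qquad \mathcal N=2|A|^2+|c|^2+\langle|E|^2\rangle=1+O(\delta^2). \tag{6}
$$

Since $G(E)$ is a real multiple of $E$, the modulus $|E|$ grows at most at the rate $2|A|^2|c|$. Hence solutions exist for all times. Each $z$-derivative of $E$ obeys a linear equation whose coefficients and sources involve only lower derivatives. So $E$ stays smooth, and on any finite time interval its Fourier coefficients satisfy

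$$
|E_m|+|\dot E_m|\le C(1+|m|)^{-4}, \tag{7}
$$

uniformly in $B\in\mathcal B$.

## III. Amplification along the separatrix

### A. Analytical solution

Define

$$
\lambda=\frac{\sqrt3}{2},\qquad \varpi=e^{2\pi i/3},\qquad \sigma(s)=\frac{s}{\sqrt{2(1+|s|^2)}},\qquad h(\tau)=e^{\lambda(\tau-T)} .
$$

For any $s\in\mathbb C$ and $T\in\mathbb R$, Eq. (5) has the $z$-independent solution [14]

$$
A_S=\frac1{\sqrt{2(1+|s|^2h^2)}},\qquad E_S=\sigma(sh),\qquad c_S^*=\varpi\,\sigma(sh). \tag{8}
$$

Indeed, $A_S^2+|E_S|^2=\frac12$ and $1+2\varpi=i\sqrt3$. Thus Eq. (5) reduces to $\dot A_S=-\sqrt3|E_S|^2A_S$ and $\dot E_S=\sqrt3A_S^2E_S$, which Eq. (8) satisfies.

### B. Response to a weak seed

The signal $P[B]$ determines which of these solutions the system follows.

**Proposition 1.** *Let $\mathcal B$ be a family of order $n\geq1$ and let $\Gamma>0$. Set*

$$
T=\frac1\lambda\ln\frac{\sqrt{3/2}\;\Gamma}{\delta^{2n+1}},\qquad s=\Gamma e^{-i\pi/6}\varpi^{-n}P[B]. \tag{9}
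$$

*For all sufficiently small $\delta$ and all $B\in\mathcal B$,*

$$
\sup_z|E(z,T)-\sigma(s)|+|c(T)^*-\varpi\sigma(s)|\le C\delta\ln(1/\delta).
$$

*The constant $C$ depends only on $\mathcal B$, $n$ and $\Gamma$.*

*Proof.* Throughout, $0\le\tau\le T$, so $h\le1$. Put $\nu=\delta^{2n+1}$ and $h_\delta=h+\delta$. We have $h=\nu e^{\lambda\tau}/(\sqrt{3/2}\,\Gamma)$, $\nu\le\delta^3$ and $T=O(\ln(1/\delta))$. Therefore

$$
\nu(1+\tau)^{n+1}\le C\min(h,\delta). \tag{10}
$$

*Step 1: the uncoupled envelope.* The equation $i\dot U=U/2+G(U)$ with $U(0)=\delta B$ is solved by

$$
U=\delta B\exp\left[-i\tau\left(\tfrac12+\delta^2|B|^2-2\delta^2\langle|B|^2\rangle\right)\right].
$$

Expand $\exp(-i\tau\delta^2|B|^2)$ and use Eq. (3). The mean $u=\langle U\rangle$ then has the leading term

$$
u_0=\nu P[B]\frac{(-i\tau)^n}{n!}e^{-i\tau/2},
$$

and the remainder is $O(\nu\delta^2(1+\tau)^{n+1})$. By Eq. (10),

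$$
|u|\le C\min(h,\delta),\qquad |u-u_0|\le C\delta^2h. \tag{11}
$$

Write $V=E-U$ and $y=(V,c^*)$, with the norm $\|y\|=\sup_z|V|+|c|$. Then $y(0)=0$, and Eq. (5) gives

$$
\dot y=\mathcal Ly+\mathcal Q(A,y)+(0,iu_0)+\mathcal R, \tag{12}
$$

where

$$
\begin{aligned}
\mathcal Ly&=\left(-\tfrac i2V-ic^*,\ \tfrac i2c^*+i\langle V\rangle\right),\\
\mathcal Q(A,y)&=\left(-iG(V)-i(2A^2-1)c^*,\ -i|c|^2c^*+i(2A^{*2}-1)\langle V\rangle\right),\\
\mathcal R&=\left(-i[G(U+V)-G(U)-G(V)],\ 2iA^{*2}u-iu_0\right).
\end{aligned}
$$

*Step 2: linear response.* The constant vectors $v_\pm=(1,\varpi^{\pm1})$ satisfy $\mathcal Lv_\pm=\pm\lambda v_\pm$. On vectors $(V,0)$ with $\langle V\rangle=0$, the operator $\mathcal L$ multiplies by $-i/2$. Hence $\|e^{\mathcal L\tau}\|\le Ce^{\lambda\tau}$.

Since $(0,i)=(v_+-v_-)/\sqrt3$, the solution of $\dot y_L=\mathcal Ly_L+(0,iu_0)$ with $y_L(0)=0$ is

$$
y_L=\frac{v_+}{\sqrt3}\int_0^\tau e^{\lambda(\tau-t)}u_0(t)\,dt-\frac{v_-}{\sqrt3}\int_0^\tau e^{-\lambda(\tau-t)}u_0(t)\,dt .
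$$

Extend the first integral to infinity. Using $\lambda+i/2=e^{i\pi/6}$, we find

$$
\int_0^\infty e^{-\lambda t}u_0\,dt=\frac{(-i)^n\nu P[B]}{(\lambda+i/2)^{n+1}}=\nu e^{-i\pi/6}\varpi^{-n}P[B].
$$

The added tail and the second integral are both $O(\nu(1+\tau)^n)$. With $s$ from Eq. (9), this yields

$$
y_L=\frac{sh}{\sqrt2}\,v_++y_p,\qquad \|y_p\|\le C\min(h,\delta). \tag{13}
$$

The part $y_p$ solves the same forced linear equation as $y_L$.

*Step 3: nonlinear comparison.* The solution (8) corresponds to $y_S=\sigma(sh)v_+$, which obeys $\dot y_S=\mathcal Ly_S+\mathcal Q(A_S,y_S)$. Define

$$
\chi=y-y_S-y_p,\qquad Z=\frac{\|\chi\|}{h}+\frac{|A-A_S|}{h_\delta}.
$$

Then

$$
\dot\chi=\mathcal L\chi+\mathcal Q(A,y)-\mathcal Q(A_S,y_S)+\mathcal R .
$$

Initially, $\chi(0)=O(h(0)^3)$ and $A(0)-A_S(0)=O(\delta^2)$, so $Z(0)=O(\delta)$.

As long as $Z\le1$, we have

$$
\|y\|\le Ch,\qquad |2A^2-1|\le Ch_\delta,\qquad \|y-y_S\|\le hZ+C\delta .
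$$

The first component of $\mathcal R$ is $O(\delta^2\|y\|+\delta\|y\|^2)$. By Eq. (11), the second is $O(h_\delta\min(h,\delta)+\delta^2h)$. Thus $\|\mathcal R\|\le C\delta h$. Since $2A_S^2-1=O(h^2)$, we also have

$$
\|\mathcal Q(A,y)-\mathcal Q(A_S,y_S)\|\le Ch^2\|y-y_S\|+Ch|A-A_S|\le Ch(\delta+h_\delta Z).
$$

Duhamel's formula and the identity $e^{\lambda(\tau-t)}h(t)=h(\tau)$ now give

$$
\frac{\|\chi(\tau)\|}{h(\tau)}\le C\delta+C\int_0^\tau(\delta+h_\delta Z)\,dt. \tag{14}
$$

By Eq. (6), the pump equation reads

$$
i\dot A=\left(\tfrac12-A_0^2+|c|^2\right)A+2A^*c\,(\langle V\rangle+u).
$$

Subtracting the equation for $A_S$, we obtain

$$
|\dot A-\dot A_S|\le C\left[\delta^2+h^2|A-A_S|+h(\|y-y_S\|+|u|)\right]\le Ch_\delta(\delta+h_\delta Z).
$$

Because $h_\delta$ is increasing, $|A-A_S|/h_\delta$ is also bounded by the right-hand side of Eq. (14).

Finally, $\int_0^Th_\delta\,dt\le1/\lambda+\delta T$ is bounded. Gronwall's inequality gives $Z\le C\delta(1+T)$. For small $\delta$, this is below $1$, so by continuity the estimate holds on all of $[0,T]$. At $\tau=T$ we have $h=1$, while $U$ and $y_p$ are $O(\delta)$. This proves the claim. ∎

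## IV. Four-wave mixing with background states

The GP equation also populates momentum states that Eq. (5) omits. Their effect can be made arbitrarily small.

**Proposition 2.** *Fix $\mathcal B$, $\delta$ and $T$, and let $\eta=\kappa^2+1/(\kappa K)$. If $\eta$ is sufficiently small, the solution of Eqs. (1) and (2) exists on $[0,T]$ and*

$$
|\alpha_4(T)-e^{-i\theta T}c(T)|+|\alpha_3(T)-e^{-i\theta T}\langle E(T)\rangle|\le C'\eta,
$$

*where $\theta=K^2+2\mathcal N-\frac12$. The constant $C'$ depends only on $\mathcal B$, $\delta$ and $T$.*

*Proof.* We use the Wiener norm $\|\psi\|_W=\sum_{\mathbf k}|\alpha_{\mathbf k}|$. It is submultiplicative and is preserved by the linear evolution. In the interaction picture $\phi=e^{-i\tau\nabla^2}\psi$, Eq. (1) reads

$$
\phi(\tau)=\phi(0)-i\int_0^\tau\mathcal C_t(\phi(t))\,dt . \tag{15}
$$

The cubic map $\mathcal C_t$ is Lipschitz on bounded sets, with a constant independent of $t$, $\kappa$ and $K$. It turns three waves $a_je^{i\mathbf k_j\cdot\mathbf r}$, $a_le^{i\mathbf k_l\cdot\mathbf r}$, $a_pe^{i\mathbf k_p\cdot\mathbf r}$ into

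$$
a_ja_l^*a_p\,e^{i\Omega t}e^{i(\mathbf k_j-\mathbf k_l+\mathbf k_p)\cdot\mathbf r},\qquad \Omega=2(\mathbf k_j-\mathbf k_l)\cdot(\mathbf k_p-\mathbf k_l). \tag{16}
$$

Let the labels run over $1,2,4$ and the sidebands $(3,m)$, $m\in\mathbb Z$, which sit at $\mathbf k_3+m\kappa\mathbf e_2$. Let the amplitudes $a_j$ be $A,A,c,E_m$, each multiplied by $e^{-i(2\mathcal N-1/2)\tau}$. Our approximation is $\phi_a=\sum_ja_je^{i\mathbf k_j\cdot\mathbf r}$.

Call a triple $(j,l,p)$ *retained* in the following cases:

1. $l=j$ or $l=p$.
2. All three labels are sidebands.
3. $\{j,p\}=\{1,2\}$ and $l\in\{(3,0),4\}$, or $\{j,p\}=\{(3,0),4\}$ and $l\in\{1,2\}$.

Collecting terms shows that Eq. (5) makes $i\dot\phi_a$ equal to the sum of the terms (16) over all retained triples, with $e^{i\Omega t}$ replaced by $1$. The residual of $\phi_a$ in Eq. (15) therefore has three parts.

- Retained triples have $\Omega=0$, except in case 2, where $\Omega=2\kappa^2(m_j-m_l)(m_p-m_l)$. By Eq. (7) and $|e^{i\Omega t}-1|\le|\Omega|T$, they contribute $O(\kappa^2)$.
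- Discarded triples containing a sideband with $|m|>L/4$ contribute $O(1/L)$, again by Eq. (7). Note that $1/L\le1/(\kappa K)$.
- All other discarded triples have $|\Omega|\ge\kappa K$, as shown in the appendix. An integration by parts in $t$ and Eq. (7) bound their total contribution by $O(1/\kappa K)$.

The residual is thus $O(\eta)$ in the Wiener norm. Gronwall's inequality gives $\|\phi-\phi_a\|_W\le C'\eta$ as long as this difference is at most $1$. For small $\eta$, the solution therefore continues to $T$.

The only labels that share a wave vector are $4$ and $(3,-2L)$, and $E_{-2L}=O(1/L)$. Restoring the phase $e^{-iK^2T}$ completes the proof. ∎

## V. Universal four-wave mixing neuron

### A. Activation function

Combining Propositions 1 and 2 gives the response of the condensate at the time $T$ of Eq. (9):

$$
\begin{aligned}
\alpha_4(T)&=e^{i\Theta}\sigma\!\left(\Gamma P[B]^*\right)+O(\delta\ln(1/\delta))+O_\delta(\eta),\\
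|\alpha_3(T)|&=\left|\sigma(\Gamma P[B])\right|+O(\delta\ln(1/\delta))+O_\delta(\eta).
\end{aligned} \tag{17}
$$

The errors are uniform in $B\in\mathcal B$, and the constant in $O_\delta$ may depend on $\delta$. The phase

$$
\Theta=\frac\pi6+\frac{2\pi(n-1)}3-\left(K^2+\frac32\right)T
$$

does not depend on $B$. Since $P[e^{i\Theta}B]=e^{i\Theta}P[B]$, we can remove it by multiplying all sidebands by $e^{i\Theta}$.

The activation function is therefore the phase-preserving sigmoid $\sigma$. Its gain $\Gamma$ is set by the interaction time.

For example, $B=x_1e^{iz}+x_2e^{3iz}+e^{4iz}$ has order $1$ and $P[B]=2x_1x_2$. For $x_j=\pm1$, the sign of the output solves the XOR problem.

### B. Choice of the sidebands

We now show that five auxiliary sidebands suffice to approximate any polynomial signal.

**Proposition 3.** *Let $\mathcal X\subset\mathbb R^d$ be compact, let $\Pi$ be a polynomial with complex coefficients, and let $\epsilon>0$. There are distinct nonzero integers $m_1,\dots,m_{d+5}$, complex numbers $b_j$, an order $n\geq1$ and a gain $\Gamma>0$ such that the envelopes*

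$$
B_x=\sum_{j=1}^db_jx_je^{im_jz}+\sum_{j=d+1}^{d+5}b_je^{im_jz},\qquad x\in\mathcal X,
$$

*form a family of order $n$ with $|\Gamma P[B_x]-\Pi(x)|<\epsilon$ on $\mathcal X$.*

*Proof.* Write $\Pi=\sum_{|\beta|\le D}\Pi_\beta x^\beta$ with multi-indices $\beta$ and $D\ge1$. All estimates below are uniform in $x\in\mathcal X$.

*Step 1: one frequency per monomial.* Choose the odd integers

$$
q_j=q_0+2(D+1)^{j-1},\qquad q_0=2(D+1)^d+1 .
$$

We claim that $q\cdot\beta'=q\cdot\beta$ with $|\beta|\le D$ implies $\beta'=\beta$. Every multi-index satisfies $q\cdot\beta'\ge|\beta'|q_0$, and those of degree at most $D$ also satisfy $q\cdot\beta'<(|\beta'|+1)q_0$. This forces $|\beta'|=|\beta|$. Uniqueness of digits in base $D+1$ then gives the claim.

Define

$$
H_x(z)=\exp\Big(\sum_{j=1}^dx_je^{iq_jz}\Big),\qquad W(z)=\gamma\sum_{|\beta|\le D}\beta!\,\Pi_\beta\,e^{-iq\cdot\beta z},
$$

with $\gamma>0$ so small that $|W|\le1$. Expanding the exponential yields the exact identity

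$$
\langle WH_x\rangle=\gamma\,\Pi(x). \tag{18}
$$

*Step 2: replacing $W$ by phases.* Let $M>q_d$ be a prime and put $z_l=2\pi l/M$. Every complex number of modulus at most $2$ is a sum of two numbers of modulus $1$. So we can choose phase factors $t_1,\dots,t_{M-1}$ with

$$
t_{2l-1}+t_{2l}=2W(z_{2l}),\qquad l=1,\dots,(M-1)/2 .
$$

The functions $W$ and $H_x$ are bounded and Lipschitz, independently of $M$. A Riemann sum with mesh $4\pi/M$ therefore gives

$$
\frac1M\sum_{l=1}^{M-1}t_lH_x(z_l)=\gamma\,\Pi(x)+O(1/M). \tag{19}
$$

*Step 3: all phases from one number.* Because $M$ is prime, the numbers $e^{iz_1},\dots,e^{iz_{M-1}}$ are linearly independent over $\mathbb Q$. Their nontrivial integer combinations thus form a countable set of nonzero complex numbers. Choose $\vartheta$ so that none of them becomes purely imaginary after multiplication by $e^{i\vartheta}$. Then the real numbers $\cos(z_l+\vartheta)$, $1\le l<M$, are linearly independent over $\mathbb Q$.

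Kronecker's theorem states that a line with rationally independent direction components is dense in the torus. Hence there is a real $\omega$ with

$$
\left|e^{i\omega\cos(z_l+\vartheta)}-t_l\right|<1/M\qquad(1\le l<M).
$$

Set

$$
\Phi_x(z)=i\omega\cos(z+\vartheta)+\sum_{j=1}^dx_je^{iq_jz}.
$$

Including the term $l=0$ changes the sum by $O(1/M)$, so Eq. (19) becomes

$$
\frac1M\sum_{l=0}^{M-1}e^{\Phi_x(z_l)}=\gamma\,\Pi(x)+O(1/M). \tag{20}
$$

The implied constant depends on neither $M$ nor $\omega$. We now fix $M$ and $\omega$ so that the error is below $\gamma\epsilon/2$.

*Step 4: a high power forms a comb.* For even $p$, let

$$
Y_x(z)=\cos Mz+\frac{\Phi_x(z)}p,\qquad I_p=\langle\cos^pMz\rangle=2^{-p}\binom p{p/2}\sim\sqrt{\frac2{\pi p}} .
$$

Where $|\cos Mz|\le\frac12$, we have $|Y_x|^p\le(3/4)^p=o(I_p)$ for large $p$. Elsewhere,

$$
Y_x^p=\cos^p(Mz)\left[\exp\left(\frac{\Phi_x(z)}{\cos Mz}\right)+o(1)\right]
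$$

uniformly in $z$ and $x$. The probability densities $\cos^p(Mz)/(2\pi I_p)$ concentrate with equal weight at the $2M$ points $z_l$ and $z_l+\pi$. All frequencies in $\Phi_x$ and $\cos Mz$ are odd, so their ratio has period $\pi$. The exponential factor is equicontinuous in $z$ for $x\in\mathcal X$. Therefore, uniformly in $x$,

$$
\frac{\langle Y_x^p\rangle}{I_p}\longrightarrow\frac1M\sum_{l=0}^{M-1}e^{\Phi_x(z_l)}\qquad(p\to\infty).
$$

Fix a large even $p$ and put $\Gamma=1/(\gamma I_p)$. By Eq. (20),

$$
|\Gamma\langle Y_x^p\rangle-\Pi(x)|<\epsilon . \tag{21}
$$

*Step 5: momentum conservation selects this power.* Put $n=p-1$, choose an integer $R>(2n+1)M$, and define

$$
B_x=e^{inRz}Y_x(z)+e^{i(n+1)Rz}. \tag{22}
$$

The function $Y_x$ has the $d+4$ frequencies $\pm M,\pm1,q_1,\dots,q_d$. So $B_x$ has the required form.

Expand $B_x^{l+1}B_x^{*l}$ for $l\le n$. In a given term, let $\mu$ be the number of factors $e^{i(n+1)Rz}$ minus the number of their conjugates. The frequency of that term is $(n+\mu)R$ plus an offset of modulus at most $(2n+1)M<R$. A nonzero mean therefore requires $\mu=-n$.

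This is impossible for $l<n$, which proves Eq. (3). For $l=n$, all conjugated factors must come from the second summand of Eq. (22), and all others from the first. Thus $P[B_x]=\langle Y_x^{n+1}\rangle$, and Eq. (21) completes the proof. ∎

### C. Universality

**Theorem 1.** *Let $\mathcal X\subset\mathbb R^d$ be compact, let $f:\mathcal X\to\mathbb C$ be continuous with $|f|\le1/\sqrt2$, and let $\epsilon>0$. There are distinct nonzero integers $m_1,\dots,m_{d+5}$ and a time $T$ with the following property. For every sufficiently large box, there are $K$ and complex weights $w_1,\dots,w_{d+5}$ such that the solution of the GP equation (1) with*

$$
\psi(0)=\frac{e^{i\mathbf k_1\cdot\mathbf r}+e^{i\mathbf k_2\cdot\mathbf r}}{\sqrt2}+e^{i\mathbf k_3\cdot\mathbf r}\Big(\sum_{j=1}^dw_jx_je^{im_jz}+\sum_{j=d+1}^{d+5}w_je^{im_jz}\Big)
$$

*satisfies, for all $x\in\mathcal X$,*

$$
|\alpha_4(T)-f(x)|<\epsilon,\qquad \big||\alpha_3(T)|-|f(x)|\big|<\epsilon .
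$$

*The sidebands carry a total population below $\epsilon$. The same conclusions hold if the pumps are reduced so that the state is exactly normalized.*

*Proof.* The map $\sigma$ is a homeomorphism from $\mathbb C$ onto the open disc of radius $1/\sqrt2$, with Lipschitz constant $1/\sqrt2$. Shrink $f$ slightly so that it takes values in this disc. The Weierstrass theorem then gives a polynomial $\Pi$ with $|\sigma(\Pi^*)-f|<\epsilon/4$ on $\mathcal X$.

Proposition 3 provides $B_x$, $n$ and $\Gamma$ with $|\Gamma P[B_x]-\Pi(x)|<\epsilon/4$. Apply Eq. (17) to the family

$$
\mathcal B=\{e^{i\varphi}B_x:\ x\in\mathcal X,\ \varphi\in\mathbb R\},
$$

which has order $n$.

First choose $\delta$ so small that the first error in Eq. (17) is below $\epsilon/4$ and $\delta^2\langle|B_x|^2\rangle<\epsilon$. This fixes $T$. Next take $K=\kappa\lceil\kappa^{-4}\rceil$, so that $\eta\le2\kappa^2$. For all sufficiently small $\kappa$, the second error is below $\epsilon/4$ as well. Finally, set $w_j=\delta e^{i\Theta}b_j$, which cancels the phase $\Theta$. The four errors add up to less than $\epsilon$. ∎

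A complex input is handled as two real inputs. The theorem is close to the best possible in two respects.

*Output range.* In an isolated quartet with $\alpha_4(0)=0$, both $|\alpha_1|^2+|\alpha_4|^2$ and $|\alpha_2|^2+|\alpha_4|^2$ are conserved. Hence $|\alpha_4|^2\le\frac12$, and Theorem 1 covers the entire range of the neuron of Ref. [3]. Moreover, the scattered fraction $|\alpha_3|^2+|\alpha_4|^2$ approximates $2|f|^2$. This can be any continuous function with values in $[0,1]$.

*Number of waves.* An affine encoding into fewer than $d/2$ waves has a linear part with a nontrivial real kernel. It maps the origin and some unit vector to the same state, so it cannot approximate $|x|^2/\sqrt2$ on the unit ball. The count $d+7$ is thus within a factor $2+14/d$ of the minimum.

### D. Application: Boolean functions

Let $F:\{0,1\}^k\to\{0,1\}$ be arbitrary. The weighted sum $x=\sum_{j=1}^k2^{-j}\xi_j$ of the bits $\xi_j$ takes $2^k$ distinct values. On this finite set, $f=F/\sqrt2$ is continuous, so Theorem 1 applies with $d=1$.

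Hence **eight plane waves compute every Boolean function of any number of bits**. The fraction of atoms scattered into $\mathbf k_3$ and $\mathbf k_4$ is arbitrarily close to $1$ when $F=1$, and to $0$ when $F=0$. The bits enter only through the amplitude of one sideband.

### E. Steepest descent learning

The weight $\omega$ in Proposition 3 is ill suited to gradient descent. With more sidebands, the weights can instead enter the signal linearly, and the order $n$ equals the polynomial degree.

Fix $D\ge1$. Now put $q_j=(D+1)^{j-1}$ and $Q=Dq_d$, and define

$$
\begin{gathered}
X=1+\sum_{j=1}^dx_je^{iq_jz},\qquad W=\sum_{|\beta|\le D}w_\beta e^{-iq\cdot\beta z},\\
B=e^{iR'z}X+e^{iDRz}W+e^{i(R'+R)z},
\end{gathered}
$$

with integers $R>(2D+1)Q$ and $R'>(2D+1)(DR+Q)$.

Consider a term of $B^{l+1}B^{*l}$ with $l\le D$. Let $\mu_1,\mu_2,\mu_3$ be the net numbers of factors from the three summands, so that $\mu_1+\mu_2+\mu_3=1$. Its frequency is

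$$
R'(\mu_1+\mu_3)+R(D\mu_2+\mu_3)
$$

plus an offset of modulus at most $(2D+1)Q$. This can vanish only for $(\mu_1,\mu_2,\mu_3)=(D,1,-D)$. For bounded inputs and weights, the envelopes therefore form a family of order $D$, with

$$
P[B]=(D+1)\langle X^DW\rangle=\sum_{|\beta|\le D}\frac{(D+1)!}{\beta!\,(D-|\beta|)!}\,w_\beta x^\beta .
$$

By Eq. (17), the condensate realizes the higher-order neuron [16]

$$
\sigma\big(s(x)\big),\qquad s(x)=\sum_{|\beta|\le D}v_\beta x^\beta ,
$$

where each $v_\beta$ is a fixed multiple of $w_\beta^*$. This uses $\binom{D+d}d+d+4$ waves, whose wave vectors can be kept fixed for all weights in a bounded set.

Take $\mathcal M$ distinct training inputs $x^{(i)}$ with targets $|f_i|<1/\sqrt2$, and write $s_i=s(x^{(i)})$. The function $\sigma$ is the gradient of the strictly convex function $\sqrt{(1+|s|^2)/2}$. So we can use the matching loss of Ref. [17],

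$$
\mathcal F=\frac1{\mathcal M}\sum_i\left[\sqrt{(1+|s_i|^2)/2}-\operatorname{Re}(f_i^*s_i)\right].
$$

It is convex in the weights and has a Lipschitz gradient. Steepest descent with learning rate $\ell$ reads

$$
\Delta v_\beta=-\frac{\ell}{\mathcal M}\sum_i\big[\sigma(s_i)-f_i\big]\,(x^{(i)})^\beta .
$$

For $D\ge\mathcal M-1$, polynomial interpolation shows that minimizers exist and satisfy $\sigma(s_i)=f_i$ for all $i$. For small $\ell$, gradient descent on such a convex function converges to a minimizer from any starting point. This statement concerns the limiting activation $\sigma$. The GP output for the trained weights differs from it by the errors in Eq. (17).

## VI. Conclusion & Perspectives

We have extended the FWM neuron from the XOR problem to all continuous functions within its output range, and to all Boolean functions. One quartet, seeded with $d+5$ sidebands, suffices for $d$ inputs. The output is macroscopic, and the error estimates include every momentum state of the GP equation. Layers and intermediate pulses are therefore not needed for expressive power.

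The theorem fixes the number of waves, but not the other resources. The wave vectors, the box size and the interaction time depend on the target and the accuracy. As for any universal formula of fixed size [12], the parameters need unbounded magnitude or precision. We have given no bound on $\omega$ or on the order $n$. The theory is also a mean-field theory. In an experiment with $N$ atoms, the signal of size $\delta^{2n+1}$ would have to exceed quantum fluctuations of order $N^{-1/2}$, and we make no claim of feasibility at high order.

The low-order neurons of Sec. V E are the natural candidates for an experiment. It remains open which accuracy can be reached at a given atom number, and what the smallest universal number of waves is.

## Appendix: Phase mismatch of the discarded processes

We show that a discarded triple has $|\Omega|\ge\kappa K$ if all its sidebands satisfy $|m|\le L/4$. Regard all sidebands as belonging to corner $3$ of the square. They are displaced from it by at most $K/4$.

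A discarded triple has $l\ne j,p$ and does not consist of three sidebands. Up to exchanging $j$ and $p$, there are three cases.

(a) *The labels $j$ and $l$ are different sidebands, and $p$ is not a sideband.* Then $\mathbf k_j-\mathbf k_l$ is a nonzero integer multiple of $\kappa\mathbf e_2$. The $\mathbf e_2$-component of $\mathbf k_p-\mathbf k_l$ has modulus at least $3K/4$. Hence $|\Omega|\ge3\kappa K/2$.

(b) *The labels $j$ and $p$ belong to equal or adjacent corners, and $l$ belongs to another corner.* Without displacements, the scalar product in Eq. (16) is at least $2K^2$, and both vectors have length at most $2K$. Each vector is displaced by at most $K/4$, which changes the product by at most $17K^2/16$. Hence $|\Omega|\ge K^2\ge\kappa K$.

(c) *The labels $j$ and $p$ belong to opposite corners, and $l$ belongs to a third corner.* Since the triple is discarded, one label is a sideband with $m\ne0$. If this label is $l$, then $\Omega=2m\kappa(2K+m\kappa)$. If it is $j$, then $p=4$ and $\Omega=-2m\kappa K$. In both cases, $|\Omega|\ge2\kappa K$.
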